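\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}[section]\newtheorem{lemma}[theorem]{Lemma}\newtheorem{proposition}[theorem]{Proposition}\newtheorem{corollary}[theorem]{Corollary}\newtheorem*{Ex0}{Examples}
\DeclareMathOperator{\Ue}{\mathrm{U}}\DeclareMathOperator{\Sa}{\mathrm{S}}\DeclareMathOperator{\Ann}{\mathrm{Ann}}\DeclareMathOperator{\Hom}{\mathrm{Hom}}\DeclareMathOperator{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak g}\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\A}{\mathcal A}\newcommand{\Fi}{\mathcal F}\newcommand{\Ze}{\mathrm Z}\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Two-sided ideals of $\Ue(\mathfrak{sl}(\infty))$ and $\Ue(\mathfrak o(\infty))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all two-sided ideals of the enveloping algebras $\Ue(\mathfrak{sl}(\infty))$ and $\Ue(\mathfrak o(\infty))$ over an arbitrary field of characteristic 0. The main theorem states that every ideal is integrable. This answers a question of I.~Penkov and A.~Petukhov, and was known before only for intersections of primitive ideals. It follows that every nonzero proper ideal is a finite intersection of explicit primitive ideals, that every ideal equals its square, and that ideals satisfy the ascending chain condition. Over $\mathbb C$ we deduce the corresponding classification for $\mathfrak{sp}(\infty)$.
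\end{abstract}
\maketitle

\section{Introduction}
Throughout, an {\it ideal} is a two-sided ideal. For a finite-dimensional semisimple Lie algebra $\g$, the primitive ideals of $\Ue(\g)$ are well understood, beginning with Duflo's Theorem~\cite{Du}. They are far from determining all ideals: for instance, the powers of a centrally generated primitive ideal are distinct and have the same radical. We show that nothing of this kind happens for the finitary Lie algebras $\mathfrak{sl}(\infty)$, $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$.

A module over one of these Lie algebras is {\it integrable} if it is locally finite over each of the finite-dimensional classical subalgebras in the defining chain. An ideal is {\it integrable} if it is the annihilator of an integrable module. Integrable ideals were classified by Penkov and Petukhov~\cite{PP1, PP2}, who built on A.~Zhilinskii's theory of coherent local systems~\cite{Zh}. In~\cite{PP3} they proved that, over an uncountable algebraically closed field, every primitive ideal of $\Ue(\mathfrak{sl}(\infty))$, and more generally every intersection of primitive ideals, is integrable. A.~Fadeev~\cite{Fa} then classified the primitive ideals of $\Ue(\mathfrak o(\infty))$ and $\Ue(\mathfrak{sp}(\infty))$ over $\mathbb C$; those of $\Ue(\mathfrak o(\infty))$ are again integrable.

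These results describe an ideal only up to its radical. The introduction of~\cite{PP2} asks whether {\it all} ideals of $\Ue(\mathfrak{sl}(\infty))$ and $\Ue(\mathfrak o(\infty))$ are integrable, whether the lattice of ideals is noetherian, and whether $I=I^2$ for every ideal $I$ (Problems a), b), d) there). It also conjectures that there are only countably many ideals. We answer the three questions affirmatively and prove the conjecture. The ascending chain condition for $\mathfrak{sl}(\infty)$ is stated in the appendix of the preprint version of~\cite{PP3}, but the results preceding that statement control only intersections of primitive ideals.

The proof of our main theorem does not use~\cite{PP3} or~\cite{Fa}. We consider highest weights with entries in a commutative ring, so that nilpotent elements remain visible. An $\mathfrak{sl}(2)$-computation shows that an infinitesimal deformation of a highest weight produces a one-parameter family of highest weights in rank one less. Together with a polarization argument, this shows that an ideal has the same Harish-Chandra projection as its integrable hull. A second argument, based on the Bernstein--Gelfand equivalence~\cite{BG}, shows that in large rank this projection detects every element outside the ideal. The polarization step is a stable, and much easier, relative of K.~Yanagawa's theorem that two-row Specht ideals are radical~\cite{Ya}.

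\section{Main result}\label{Smr}
Let $\F$ be a field of characteristic 0. For a finite or countable totally ordered set $\Theta$, let $\g(\Theta)$ be the split Lie algebra whose positive roots are
$$\eps_i-\eps_j\quad\text{({\it type A})},\qquad\text{or}\qquad \eps_i\pm\eps_j\quad\text{({\it type D})},\qquad i<j\text{ in }\Theta.$$
We treat both types at once. Put $[n]:=\{1,\dots,n\}$ and $\g_n:=\g([n])$, so that $\g_n$ is $\mathfrak{sl}(n)$ or $\mathfrak o(2n)$. If $\Theta$ is infinite, relabelling the indices identifies $\g(\Theta)$ with $\g(\infty):=\bigcup_n\g_n$, which is $\mathfrak{sl}(\infty)$ or $\mathfrak o(\infty)$. We write
$$\Ue(\Theta):=\Ue(\g(\Theta)),\qquad \Ue_n:=\Ue(\g_n),\qquad \Ue:=\Ue(\g(\infty)).$$

Weights are tuples $\lambda=(\lambda_i)_{i\in\Theta}$, taken in type A up to a common additive constant. The simple module with highest weight $\lambda$ is denoted by $L(\lambda)$. We call $\lambda$ {\it dominant integral} if $\lambda(\alpha^\vee)\in\Z_{\ge0}$ for all positive roots $\alpha$. In this case $L(\lambda)$ is the direct limit of the finite-dimensional modules $L(\lambda|_{\Theta'})$ over the finite subsets $\Theta'\subset\Theta$; it is integrable and defined over $\mathbb Q$. We call $L(\lambda)$ {\it elementary} if, in addition,
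\begin{equation}\label{ETheta}\Theta=E_-\sqcup\Z\sqcup E_+,\qquad E_-<\Z<E_+,\qquad E_\pm\text{ finite},\end{equation}
and $\lambda$ is constant on $\Z$. In type A the elementary modules are the simple tensor modules.

Let $V$ be the natural $\g(\infty)$-module. For a Young diagram $Y$ with rows $l_1\ge\dots\ge l_s$, put $V_Y:=\varinjlim L(l_1,\dots,l_s,0,\dots,0)$, and let $(V_Y)_*$ be the direct limit of the dual modules. In type D, let $\mathrm{Spin}$ be a direct limit of half-spin modules. A {\it standard ideal} is the annihilator in $\Ue$ of a module
$$\begin{array}{ll}V_{Y_l}\otimes\Sa^\cdot(V)^{\otimes x}\otimes\Lambda^\cdot(V)^{\otimes y}\otimes(V_{Y_r})_*&\text{in type A},\\[2pt]
V_{Y}\otimes\Sa^\cdot(V)^{\otimes x}\otimes\Lambda^\cdot(V)^{\otimes y}\otimes\mathrm{Spin}^{\otimes\epsilon}&\text{in type D},\end{array}$$
where $x,y\in\Z_{\ge0}$, $\epsilon\in\{0,1\}$, and $Y,Y_l,Y_r$ are Young diagrams.

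\begin{theorem}\label{T1}
a) The nonzero prime ideals of $\Ue$, the nonzero primitive ideals of $\Ue$, and the standard ideals coincide. Different parameters give different standard ideals.

b) Every nonzero proper ideal of $\Ue$ is an irredundant intersection of finitely many standard ideals, in exactly one way.
\end{theorem}

In view of the known classification of integrable ideals, the content of Theorem~\ref{T1} lies in the following statement.

\begin{theorem}\label{T2} Every ideal of $\Ue$ is integrable. More precisely, it is the intersection of the annihilators of the elementary modules that it annihilates.\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T1}, given Theorem~\ref{T2}]
Over an algebraically closed field the following facts are known, see~\cite[Section~4]{PP2}, \cite[Section~7]{PP1} and~\cite[Lemma~1.1.2]{Zh}. Every proper integrable ideal is a finite intersection of prime integrable ideals. The nonzero prime integrable ideals are the standard ideals, and they determine their parameters. Each of them is the annihilator of a direct limit of simple finite-dimensional $\g_n$-modules.

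By Theorem~\ref{T2}, every ideal over any field is the annihilator of a module defined over $\mathbb Q$. Hence extension of scalars is a bijection on ideals, and it preserves intersections and products. A chain of simple finite-dimensional modules has a simple direct limit over any field, and the annihilator of the limit depends only on the highest weights in the chain. So the above facts hold over $\F$, and by Theorem~\ref{T2} they apply to all ideals. Finally, the members of an irredundant finite intersection of prime ideals are the minimal primes over that intersection, which gives uniqueness.
\end{proof}

\section{Corollaries and examples}
We recall a consequence of the Gelfand--Tsetlin branching rules~\cite[Chapter~8]{GW}. Let $N\ge 2k$, and let $\mu$ and $\kappa$ be dominant integral weights of $\g_N$ and $\g_k$. Then $L(\kappa)$ occurs in $L(\mu)$, as a $\mathfrak{gl}(k)$-module in type A, if and only if $\kappa_i-\mu_i\in\Z$ and
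\begin{equation}\label{EGT}\mu_i\ge\kappa_i\ge\mu_{i+N-k}\quad\text{(type A)},\qquad \mu_i\ge|\kappa_i|\quad\text{(type D)}\qquad\text{for all }i\le k.\end{equation}

\begin{corollary}\label{C1}
a) For all ideals $I,J$ of $\Ue$ we have $IJ=I\cap J$. In particular $I^2=I$, and the lattice of ideals is distributive.

b) The ideals of $\Ue$ satisfy the ascending chain condition.

c) The lattice of ideals of $\Ue$ is countable and does not depend on $\F$.
\end{corollary}
\begin{proof}
a) By Theorem~\ref{T2}, the algebra $\Ue/IJ$ has no nonzero nilpotent ideals, so $(I\cap J)/IJ=0$. Distributivity follows from $I(J+J')=IJ+IJ'$.

b) Let $L(\mu)$ be elementary, and let $c$ be the value of $\mu$ on $\Z$; in type A normalize $c=0$. Attach to $\mu$ the sequence $(\mu|_{E_-},c,c,\dots)$. In type A attach also the sequence obtained by reading $-\mu|_{E_+}$ from right to left and appending zeros. By~\eqref{EGT}, we have $\Ann L(\mu')\subset\Ann L(\mu)$ whenever the sequences of $\mu'$ exceed those of $\mu$ termwise by nonnegative integers. Nonincreasing sequences of nonnegative integers are well-quasi-ordered termwise, by Higman's lemma~\cite{Hi}.

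Suppose that $I^{(1)}\subsetneq I^{(2)}\subsetneq\cdots$. Choose elementary modules $L_k$ annihilated by $I^{(k)}$ but not by $I^{(k+1)}$. By the above there are $k<l$ with $\Ann L_l\subset\Ann L_k$. Then $I^{(k+1)}\subset I^{(l)}\subset\Ann L_k$, a contradiction.

c) This follows from Theorem~\ref{T1} and its proof.
\end{proof}

\begin{Ex0}\rm Three nearby statements are false. For $\mathfrak{gl}(\infty)$, the trace gives a surjection $\Ue(\mathfrak{gl}(\infty))\to\F[t]$, and the preimage of $(t^2)$ is not semiprime. In the Poisson algebra $\Sa^\cdot(\g(\infty))$, the powers of the augmentation ideal are distinct Poisson ideals, so Corollary~\ref{C1}a) has no graded analogue. For $\mathfrak{sp}(\infty)$, the annihilator of the Shale--Weil module is not integrable~\cite{PP2}; the correct statement for $\mathfrak{sp}(\infty)$ is given in the Appendix.\hfill$\diamondsuit$\end{Ex0}

\section{Proof of Theorem~\ref{T2}}
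Since elementary modules are defined over $\mathbb Q$, we may extend scalars and assume that $\F$ is uncountable and algebraically closed. Every simple finite-dimensional $\g_n$-module occurs in an elementary module, so the theorem holds for the zero ideal by~\cite[2.5.7]{Di}. From now on $I$ is a nonzero ideal of $\Ue$.

A permutation of a finite set $\Theta$ acts on $\Ue(\Theta)$ as an element of the adjoint group, and so preserves every ideal. Hence an ideal $J$ of $\Ue$ determines, by relabelling, an ideal $J(\Theta)$ of $\Ue(\Theta)$ for every $\Theta$. We put $J_n:=J([n])$. If $J$ is an ideal of $\Ue(\Theta_0)$ and $\Theta\subset\Theta_0$, we write $J(\Theta):=J\cap\Ue(\Theta)$.

Let $\A(\Theta)$ be the enveloping algebra of the Cartan subalgebra of $\g(\Theta)$. In type D it is the polynomial ring $\F[h_i: i\in\Theta]$. In type A it is the subring generated by the differences $h_i-h_j$, which consists of the translation invariant polynomials. Let
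$$\gamma:\Ue(\Theta)\to\A(\Theta)$$
be the Harish-Chandra projection along $\mathfrak n^-\Ue(\Theta)+\Ue(\Theta)\mathfrak n^+$. It is compatible with passing to subsets of $\Theta$, and it maps ideals onto ideals.

Let $R$ be a commutative $\F$-algebra. We call $\lambda\in R^\Theta$ a {\it $J$-weight on $\Theta$ over $R$} if $f(\lambda)=0$ for all $f\in\gamma(J(\Theta))$. For $R=\F$ this means that $J(\Theta)$ annihilates $L(\lambda)$. The restriction of a $J$-weight to a subset is again a $J$-weight.

For $n\ge3$, let $P^{(n)}\subset\Ue_n$ be the common annihilator of all finite-dimensional $\g_n$-modules annihilated by $I_n$. Then $I_n\subset P^{(n)}\subset P^{(n+1)}$, so that
$$P:=\bigcup_nP^{(n)}$$
is an ideal of $\Ue$ containing $I$. Most of the work goes into proving that $I=P$.

A {\it gap} of a subset $S\subset[N]$ is a maximal interval of $[N]$ disjoint from $S$. For $\lambda\in\F^N$, let $O_\lambda$ be the local ring of $\A([N])$ at $\lambda$. We will deduce Theorem~\ref{T2} from two statements.

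\begin{proposition}\label{PA} For every $m$ there is a number $K$ with the following property. Let $\lambda$ be an $I$-weight on $[N]$ over $\F$, and let $S\subset[N]$ have $m$ elements. Suppose that $\lambda$ is constant on a $K$-element subset $C$ of a gap of $S$. In type D, suppose also that $\lambda$ is dominant integral on $\{i: i\ge\min C\}$. Then $\gamma(P(S))\subset\gamma(I_N)O_\lambda$.\end{proposition}

\begin{proposition}\label{PB} Let $z\in\Ue_n$ and $z\notin I$. There is a number $x$ such that, for all large $N$, some $I$-weight $\lambda$ on $[N]$ over $\F$ is dominant integral on $\{x+1,\dots,N\}$ and satisfies
$$\gamma(\Ue_Nz\Ue_N)\not\subset\gamma(I_N)O_\lambda.$$\end{proposition}

The deduction is carried out in Subsection~\ref{SSred}. Proposition~\ref{PA} is proved in Subsections~\ref{SSop}--\ref{SSA}, and Proposition~\ref{PB} in Subsections~\ref{SSrank}--\ref{SSB}.

\subsection{Reduction to Propositions~\ref{PA} and~\ref{PB}}\label{SSred}
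Fix $n_0\ge3$ with $I_{n_0}\ne0$. The ideal $I_{n_0}$ contains a nonzero central element~\cite[4.2.2]{Di}, so we can fix a nonzero polynomial $f_0\in\gamma(I_{n_0})$.

\begin{lemma}\label{Lval} An $I$-weight over $\F$ takes fewer than $\ell:=n_0(\deg f_0+1)$ different values.\end{lemma}
\begin{proof} Otherwise choose $\ell$ indices with different values, and split them into $n_0$ consecutive groups of size $\deg f_0+1$. Restricting the weight to one index from each group, we see that $f_0$ vanishes on a product of $n_0$ sets of size $\deg f_0+1$. Hence $f_0=0$.\end{proof}

\begin{lemma}\label{Lsupp} Let $z\in\Ue_n$ have degree $d$, and let $N\ge m:=n+8d$. Then the ideal $\gamma(\Ue_Nz\Ue_N)$ is generated by elements $\gamma(z')$ with $z'\in(\Ue_Nz\Ue_N)\cap\Ue(S)$, where $S\subset[N]$ and $|S|=m$.\end{lemma}
\begin{proof} Put $\mathcal E:=\ad(\Ue_N)z$, so that $\Ue_Nz\Ue_N=\Ue_N\mathcal E$. For $u\in\Ue(\mathfrak n^+)$ and $z'\in\mathcal E$ we have $uz'\equiv\ad(u)z'$ modulo $\Ue_N\mathfrak n^+$. Hence $\gamma(\mathcal E)$ generates $\gamma(\Ue_Nz\Ue_N)$.

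Grade $\g_N$ by giving $\eps_i$ degree 1 for $i\le n$ and degree 0 for $i>n$, and write $\g_N=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$ accordingly. Then $\ad(\Ue(\mathfrak l))z\subset\Ue_n$, and $\mathcal E$ is obtained from this space by applying root vectors of $\mathfrak u^+$ and then of $\mathfrak u^-$. All degrees in $\mathcal E$ lie between $-2d$ and $2d$, so at most $4d$ root vectors of each kind can be applied. Each of them involves at most one index outside $[n]$.\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $z\in P_n$ and $z\notin I$. Take $m$ from Lemma~\ref{Lsupp}, $K$ from Proposition~\ref{PA}, and $x$ and $\lambda$ from Proposition~\ref{PB}, with $N>x+m+(m+1)\ell K$. Let $S\subset[N]$ have $m$ elements. By Lemma~\ref{Lval}, some gap of $S$ contains $K$ indices larger than $x$ on which $\lambda$ is constant. Hence $\gamma(P(S))\subset\gamma(I_N)O_\lambda$ for every such $S$. By Lemma~\ref{Lsupp}, this contradicts Proposition~\ref{PB}. Therefore $I=P$.

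Now let $z\in\Ue_n$ with $z\notin I$, and take $m$ as in Lemma~\ref{Lsupp}. We must find an elementary module annihilated by $I$ but not by $z$. Let $E=E_-\sqcup E_+$ have $m$ elements. Substitute one new variable $c$ for all $h_q$, $q\in[K]$, in the elements of $\gamma(I(E_-\sqcup[K]\sqcup E_+))$. The resulting polynomials generate an ideal of $\F[h_E,c]$ which increases with $K$. Choose $K'\ge2$ beyond which these ideals are constant, for all splittings of $E$.

Let $N>m+(m+1)\ell K'$. As $z\notin P^{(N)}$, there is a dominant integral $I$-weight $\lambda$ on $[N]$ with $zL(\lambda)\ne0$. By Lemma~\ref{Lsupp}, we have $\gamma(z')(\lambda)\ne0$ for some $z'\in(\Ue_Nz\Ue_N)\cap\Ue(S)$ with $|S|=m$. By Lemma~\ref{Lval}, $\lambda$ is constant on a $K'$-element subset $C$ of a gap of $S$. Restrict $\lambda$ to $S\cup C$, and replace $C$ by a copy of $\Z$ carrying the same constant value. We obtain a dominant integral weight $\mu$, which is an $I$-weight by the choice of $K'$. The elementary module $L(\mu)$ is annihilated by $I$. It is not annihilated by $z'$, and hence not by $z$.
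\end{proof}

\subsection{Operations on weights}\label{SSop}
We write $(d)_k:=d(d-1)\cdots(d-k+1)$.

\begin{lemma}\label{Lsl2} Let $J$ be an ideal of $\Ue(\Theta_0)$, and let $\lambda$ be a $J$-weight on $\Theta\subset\Theta_0$ over $R$. Let $i<j$ be neighbours in $\Theta$, and let $\alpha=\eps_i-\eps_j$. In type D, if $i,j$ are the last two elements of $\Theta$, we also allow $\alpha=\eps_i+\eps_j$. Put $d:=\lambda(\alpha^\vee)$.

a) Suppose that $r\in R$ is divisible by every $(d)_k$. Then deleting $j$ and replacing $\lambda_i$ by an indeterminate $t$ gives a $J$-weight over $(R/\Ann r)[t]$.

b) Suppose that $\alpha=\eps_i-\eps_j$ and that no $(d)_k$ is a zero divisor. Then replacing $(\lambda_i,\lambda_j)$ by $(\lambda_j-1,\lambda_i+1)$ gives a $J$-weight over $R$.\end{lemma}
\begin{proof} We may assume that $\Theta$ is finite. Then $\alpha$ is a simple root. Let $e_\alpha,\alpha^\vee,e_{-\alpha}$ be an $\mathfrak{sl}(2)$-triple, and let $\mathfrak u$ be the sum of the other positive root spaces. It suffices to consider elements $z\in J(\Theta)$ of weight zero. Such an element satisfies
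$$z\equiv\sum_{a\ge0}(e_{-\alpha}e_\alpha)^a\varphi_a\pmod{\Ue(\Theta)\mathfrak u},\qquad\varphi_a\in\A(\Theta),\quad\varphi_0=\gamma(z).$$
Let $v$ generate the Verma module over $R$ with highest weight $\lambda$. The vector $e_{-\alpha}^kv$ is annihilated by $\mathfrak u$, so $z$ acts on it by the scalar $p(k)$, where
$$p(t):=\sum_a\bigl(t(d-t+1)\bigr)^a\varphi_a(\lambda-t\alpha)\in R[t].$$
Since $e_\alpha^kze_{-\alpha}^k\in J(\Theta)$, we get
$$0=\gamma(e_\alpha^kze_{-\alpha}^k)(\lambda)=k!\,(d)_k\,p(k)\qquad\text{for all }k\ge0.$$

In case a) it follows that $rp(t)=0$. If $z\in J(\Theta\setminus\{j\})$, then $z\equiv\gamma(z)$ modulo $\Ue(\Theta)\mathfrak u$, so $p(t)=\gamma(z)(\lambda-t\alpha)$. The claim follows after the substitution $t\mapsto\lambda_i-t$.

In case b) it follows that $p(t)=0$. In particular $0=p(d+1)=\gamma(z)(\lambda-(d+1)\alpha)$.
\end{proof}

We refer to the operation in a) as {\it freeing} $\alpha$. Part b) applies whenever one of the two entries is an indeterminate that occurs in no other entry. After renaming the indeterminate, we get the following rule.
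\begin{equation}\label{Emove}\parbox{0.85\textwidth}{An indeterminate entry can be moved one step to the left or to the right. The entry that it passes changes by $+1$ or by $-1$, respectively.}\end{equation}

\begin{lemma}\label{Lcon} Let $\lambda$ be an $I$-weight on $\Theta$ over $R$, and let $B\subset\Theta$ be an interval with $2s$ elements. Suppose that $\lambda_q=b_q+y_q$ for $q\in B$, where $y_q$ lies in the Jacobson radical of $R$.

In type A, let all $b_q$ be integers, and let $\pi$ be the product of the differences $y_p-y_q$ over a partition of $B$ into $s$ pairs $\{p,q\}$.

In type D, let $B$ be a terminal interval, let the $b_q$ lie all in $\Z$ or all in $\frac12+\Z$, and let $\pi$ be a product of $s$ of the $y_q$ with different indices.

Then replacing the $2s$ entries on $B$ by $s$ indeterminates gives an $I$-weight over $(R/\Ann\pi)[t_1,\dots,t_s]$.\end{lemma}
\begin{proof} Call a product of $s$ linear forms {\it admissible} if it arises as follows. Choose neighbours $p<q$ in $B$ and take the factor $y_p-y_q$; in type D, if $p,q$ are the last two elements of $B$, we may take $y_p+y_q$ instead. Then remove $p$ and $q$ from $B$, and repeat.

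The conclusion holds for an admissible product. Indeed, if $r=y_p\mp y_q$ is its first factor and $\alpha=\eps_p\mp\eps_q$, then $\lambda(\alpha^\vee)\in r+\Z$. So each $(\lambda(\alpha^\vee))_k$ is a unit or a unit multiple of $r$. Free $\alpha$, and move the new indeterminate to the left end of $B$. This changes the remaining $b_q$ only by integers, and we conclude by induction.

The resulting weight does not depend on the product, and the conclusion is a linear condition on $\pi$. It therefore remains to show that $\pi$ is a linear combination of admissible products. In type A, the classical identity
$$(y_a-y_c)(y_b-y_d)=(y_a-y_b)(y_c-y_d)+(y_a-y_d)(y_b-y_c),\qquad a<b<c<d,$$
reduces the number of crossings of a pairing. A noncrossing pairing contains a pair of neighbours, so its product is admissible up to sign.

In type D, regard the $y_q$ as independent variables. Let $\omega$ be a linear functional on the squarefree forms of degree $s$ that vanishes on the admissible products. By induction on $s$, it vanishes on $(y_p-y_q)\pi'$ for all neighbours $p,q$ and all squarefree monomials $\pi'$ of degree $s-1$ in the other variables. Hence $\omega$ takes the same value on all squarefree monomials. It also vanishes on $(y_p+y_q)\pi'$ when $p,q$ are the last two elements. Thus $\omega=0$.
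\end{proof}

The next lemma is where $P$ enters. We write $c^K$ for the entry $c$ repeated $K$ times.

\begin{lemma}\label{Lblock} Let $\xi$ and $\eta$ be finite tuples over $R$.

In type A, let $s\in\Z_{\ge0}$, and suppose that $(\xi,s^K,0^K,\eta)$ is an $I$-weight for all $K$. Then $(\xi,\kappa,\eta)$ is a $P$-weight for every finite nonincreasing sequence $\kappa$ of integers between $0$ and $s$.

In type D, let $c\in\frac12\Z_{\ge0}$, and suppose that $(\xi,c^K)$ is an $I$-weight for all $K$. Then $(\xi,\kappa)$ is a $P$-weight for every finite dominant integral $\kappa$ with $\kappa_i\in c+\Z$ and $|\kappa_i|\le c$.\end{lemma}
\begin{proof} Let $\lambda'$ be the weight in the conclusion, let $\Theta'$ be its index set, and let $z\in P(\Theta')$ have weight zero. Choose $K\ge2|\Theta'|$ so large that a relabelled copy of $z$ lies in $P^{(K)}$. Let $\lambda$ be the weight in the hypothesis, let $\Theta\supset\Theta'$ be its index set, and let $C\subset\Theta$ be the interval carrying $(s^K,0^K)$ or $c^K$.

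Let $\mathfrak p$ be the standard parabolic subalgebra of $\g(\Theta)$ whose Levi factor has semisimple part $\g(C)$. Make $M_0:=L(\lambda|_C)\otimes R$ a $\mathfrak p$-module with highest weight $\lambda$, and put
$$\widetilde M:=\Ue(\Theta)\otimes_{\Ue(\mathfrak p)}M_0,\qquad M:=\widetilde M/I(\Theta)\widetilde M.$$
Since $\lambda$ is an $I$-weight, $I(\Theta)\widetilde M$ contains no nonzero $R$-multiple of the highest weight vector. Hence $M_0$ embeds in $M$.

The module $M$ is locally finite over $\g(C)$ and is annihilated by $I(C)$. So it is annihilated by a relabelled copy of $z$ in $\Ue(C)$. As $\Ann M$ is stable under permutations of $\Theta$, we get $zM=0$.

By~\eqref{EGT}, $L(\lambda|_C)$ contains a highest weight vector $w$ of weight $\kappa$ for the indices $C\cap\Theta'$. The nilradical of $\mathfrak p$ annihilates $w$, so $w$ is a highest weight vector of weight $\lambda'$ for $\g(\Theta')$. Thus $0=zw=\gamma(z)(\lambda')w$, and $\gamma(z)(\lambda')=0$.
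\end{proof}

\subsection{Proof of Proposition~\ref{PA}}\label{SSA}
Let $\Theta$ be as in~\eqref{ETheta}, and put $\A:=\A(\Theta)$. In type A, put $\Omega:=\Z$ and $b_q:=0$ for $q\in\Omega$. In type D, put $\Omega:=\Z\sqcup E_+$, and fix a dominant integral weight $b$ on $\Omega$ with a constant value $c$ on $\Z$. In both types put
$$E:=\Theta\setminus\Omega,\qquad y_q:=h_q-b_q\quad(q\in\Omega).$$
We expand an element $f\in\A$ in monomials in the $y_q$:
$$f=\sum_\beta f_\beta(h_E)\,y^\beta.$$
Let $\Fi_s\subset\A$ be the ideal of those $f$ in which every monomial $y^\beta$ involves at least $s$ different variables. Let $\A'$ be the localization of $\A$ at $1+\Fi_1$, so that $\Fi_1$ lies in the Jacobson radical of $\A'$. Put $H:=\gamma(I(\Theta))\A'$. Our aim is to show that $\gamma(P(\Theta))\subset H$.

An {\it $s$-product} is, in type A, a product of $s$ differences $y_p-y_q$ involving $2s$ different indices. In type D it is a product of $s$ different $y_q$. Every $s$-product lies in $\Fi_s$.

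In type A we use a reference index $q_0\in\Z$ and put $\lambda_\theta:=h_\theta-h_{q_0}$ for $\theta\in\Theta$. In type D we put $\lambda_\theta:=h_\theta$, and conditions on $q_0$ are to be ignored. In both types $\lambda$ is an $I$-weight over $\A'/H$.

\begin{lemma}\label{Lpol} The ideal $\Fi_s$ is generated by the $s$-products. Moreover, let $f\in\Fi_s$, and suppose that $q_0$ does not occur in $f$. Then, modulo $\Fi_{s+1}$, $f$ is an $\A$-linear combination of elements $\pi f_\beta(\lambda|_E)$, where $y^\beta$ involves exactly $s$ variables and $\pi$ is an $s$-product not involving $q_0$.\end{lemma}
\begin{proof} This is clear in type D, so consider type A. Let $d:=\deg f$, and choose $q_1,\dots,q_d\in\Z$ different from each other, from $q_0$, and from the indices in $f$. On polynomials of degree at most $d$ in the variables of $f$, define a linear map $\psi$ with values in $\A$ by
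$$\psi(h_{i_1}\cdots h_{i_k}):=\frac1{d!}\sum_{\sigma\in S_d}\prod_{l=1}^k(h_{i_l}-h_{q_{\sigma(l)}}).$$
Equivalently, $\psi(g)$ is obtained by subtracting a variable $u$ from all arguments of $g$, expanding in powers of $u$, and replacing $u^l$ by the average of the squarefree monomials of degree $l$ in $h_{q_1},\dots,h_{q_d}$. Since $f$ is translation invariant, $\psi(f)=f$.

If $y^\beta$ involves $s'$ variables, then each term of $\psi(h_E^\delta y^\beta)$ is divisible in $\A$ by an $s'$-product. This proves the first claim, and shows that the monomials with $s'>s$ contribute only to $\Fi_{s+1}$.

Let $s'=s$. In each term of $\psi(h_E^\delta y^\beta)$, the factors coming from $y^\beta$ contain an $s$-product $\pi$. The factors coming from $h_E^\delta$ have the form $h_e-h_{q_j}$ with $q_j$ not occurring in $\pi$. Since $\pi(h_{q_j}-h_{q_0})\in\Fi_{s+1}$, we may replace each such factor by $h_e-h_{q_0}=\lambda_e$. Hence
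$$\psi(f_\beta(h_E)y^\beta)\equiv f_\beta(\lambda|_E)\,\psi(y^\beta)\pmod{\Fi_{s+1}},$$
and $\psi(y^\beta)$ lies in the ideal generated by the $s$-products not involving $q_0$.
\end{proof}

\begin{lemma}\label{Lkey} Let $\pi$ be an $s$-product not involving $q_0$.

a) If $s\ge n_0$, then $\pi\in H$.

b) If $f\in\gamma(P(\Theta))$ and $y^\beta$ involves exactly $s$ variables, then $\pi f_\beta(\lambda|_E)\in H+\Fi_{s+1}\A'$.\end{lemma}
\begin{proof} Choose a set $B\subset\Omega$ with $2s$ elements containing the indices of $\pi$.

a) Restrict $\lambda$ to $B$ and apply Lemma~\ref{Lcon}. We get $\pi f_0(t_1,\dots,t_{n_0})=0$ in $(\A'/H)[t_1,\dots,t_s]$. As $f_0$ is a nonzero polynomial over $\F$, it follows that $\pi\in H$.

b) Let $R$ be the quotient of $\A'$ by the ideal $\{a:\pi a\in H+\Fi_{s+1}\A'\}$. We must show that $f_\beta(\lambda|_E)=0$ in $R$. If $q\in\Omega$ does not occur in $\pi$, then $\pi(\lambda_q-b_q)\in\Fi_{s+1}$, so $\lambda_q=b_q$ in $R$.

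Write $\xi:=\lambda|_{E_-}$ and $t:=(t_1,\dots,t_s)$, and in type A write $\eta:=\lambda|_{E_+}$. Restrict $\lambda$ to the union of $E$, $B$, and $K$ elements of $\Z$ to the left of $B$; in type A include also $K$ elements of $\Z$ to the right of $B$. Lemma~\ref{Lcon}, applied over $\A'/(H+\Fi_{s+1}\A')$, shows that
$$(\xi,0^K,t,0^K,\eta)\quad\text{in type A},\qquad(\xi,c^K,t)\quad\text{in type D}$$
is an $I$-weight over $R[t]$. By~\eqref{Emove}, so is
$$(\xi,t,s^K,0^K,\eta),\qquad\text{respectively}\qquad(\xi,t,(c+s)^K),$$
and this holds for all $K$.

Let $T$ be the set of indices in $y^\beta$. Choose a finite set $\Omega'\subset\Omega$ containing $T$ and at least two further elements, such that $f\in\gamma(P(E\cup\Omega'))$. Define $\kappa$ on $\Omega'\setminus T$ by
$$\kappa_q:=b_q+|\{\tau\in T:\tau>q\}|.$$
By Lemma~\ref{Lblock}, $(\xi,t,\kappa,\eta)$, respectively $(\xi,t,\kappa)$, is a $P$-weight. Now use~\eqref{Emove} for the ideal $P$ to move the indeterminates to the right, into the positions $T$. We obtain a $P$-weight over $R[t]$ which equals $\lambda$ on $E$, equals $b$ on $\Omega'\setminus T$, and has independent indeterminates on $T$. The polynomial $f$ vanishes on this weight. Its coefficient of $y^\beta$ gives $f_\beta(\lambda|_E)=0$ in $R$.
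\end{proof}

\begin{proof}[Proof of Proposition~\ref{PA}]
We show by descending induction on $s$ that
$$\gamma(P(\Theta))\A'\cap\Fi_s\A'\subset H.$$
For $s\ge n_0$ this follows from Lemmas~\ref{Lpol} and~\ref{Lkey}a). In general, let $f$ belong to the left-hand side. After multiplying by a unit, we may assume that $f\in\gamma(P(\Theta))\cap\Fi_s$. By Lemmas~\ref{Lpol} and~\ref{Lkey}b), we have $f=f'+f''$ with $f'\in H$ and $f''\in\Fi_{s+1}\A'$. As $H\subset\gamma(P(\Theta))\A'$, the induction hypothesis applies to $f''$. This completes the induction.

The case $s=0$ shows that, for every $f\in\gamma(P(E_-\sqcup E_+))$, there is $u\in1+\Fi_1$ with $uf\in\gamma(I(\Theta))$. This relation involves only finitely many indices from $\Z$. The ideal $\gamma(P(E_-\sqcup E_+))$ is finitely generated, and there are $m+1$ ways to split an ordered set of size $m$ as $E_-\sqcup E_+$.

In type D, only finitely many $b$ need to be considered. Indeed, suppose that $c^K$ is a dominant integral $I$-weight with $K\ge2n_0$. By~\eqref{EGT}, $f_0$ vanishes at all dominant integral $\kappa$ with $\kappa_i\in c+\Z$ and $|\kappa_i|\le c$. This bounds $c$ in terms of $n_0$ and $\deg f_0$, and hence bounds the entries of $b$.

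We can thus choose $K\ge2n_0$ so that each of the finitely many relations $uf\in\gamma(I(\Theta))$ above involves at most $K$ indices from $\Z$. Let $S$, $C$ and the weight $\lambda\in\F^N$ be as in the proposition. Take for $E_-$ and $E_+$ the parts of $S$ to the left and to the right of $C$; in type D, take for $b$ the values of $\lambda$ on $C\cup E_+$. Relabel the indices from $\Z$ as elements of $C$, preserving their order. Then $uf\in\gamma(I_N)$ and $u(\lambda)=1$, so $f\in\gamma(I_N)O_\lambda$ for each generator $f$ of $\gamma(P(S))$.
\end{proof}

\subsection{Minors and the centre}\label{SSrank}
In type A, let $\Delta_k\in\Ue$ be a determinant $\det(e_{ab})$ of matrix units, where $a$ and $b$ run over two disjoint $k$-element sets. In type D, identify $\g(\infty)$ with $\Lambda^2V$, and let $v_a\in V$ be the basis vector of weight $\eps_a$. Let $\Delta_k$ be a Pfaffian $\mathrm{Pf}(v_a\wedge v_b)$, where $a$ and $b$ run over a $2k$-element set. In both cases the entries are commuting root vectors, and $\Delta_0=1$. Put
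$$\mathcal T_k:=\{u\in\Ue:\Delta_k^pu\in I\text{ for some }p\}.$$
Since $\Delta_k$ is a polynomial in commuting root vectors, $\ad\Delta_k$ is locally nilpotent on $\Ue$. Hence, for every $u\in\Ue$, there is $p_0$ with $\Delta_k^{p+p_0}u\in\Ue\Delta_k^p$ for all $p$. It follows that $\mathcal T_k$ is an ideal. In particular it is stable under permutations, so it does not depend on the indices chosen for $\Delta_k$.

Let $\Ze_N$ be the centre of $\Ue_N$, and let $\mathfrak h_N$ be the Cartan subalgebra of $\g_N$. The symbol $\sigma(\zeta)$ of an element $\zeta\in\Ze_N$ is an invariant polynomial on $\g_N^*$. Its restriction to $\mathfrak h_N^*$ is the top degree part of $\gamma(\zeta)$.

\begin{lemma}\label{Lcen} Let $n\ge0$, let $z\in\Ue_n$ with $z\notin\mathcal T_x$, and let $N\ge n+x$. If $\zeta\in\Ze_N$ and $\zeta z\in I$, then $\sigma(\zeta)$ vanishes on the span of $\eps_{N-x+1},\dots,\eps_N$.\end{lemma}
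\begin{proof} Let $d:=\deg\zeta$. The element $z$ commutes with $\g':=\g(\{i:i>n\})$. Hence $((\ad g)^k\zeta)z\in I$ for all $g\in\g'$ and all $k$.

In type A, take $g:=\sum_{n<b\le N}e_{b+N,b}$. For $a,c\le N$, the operator $\ad g$ sends $e_{ac}$ to $e_{a+N,c}$ if $a>n$, and to $0$ otherwise; its square annihilates $e_{ac}$. As $\zeta$ has weight zero, $(\ad g)^d\zeta=d!\,\sigma(\zeta)(0\oplus\Xi)$, where $\Xi:=(e_{a+N,c})_{n<a,c\le N}$ is a square matrix with commuting entries.

In type D, write the natural $\g_N$-module as $V_n\oplus V'$, where $V_n$ is the natural $\g_n$-module and $V'=V_n^\perp$. Choose an isomorphism $\phi$ from $V'$ onto the span of $2(N-n)$ vectors $v_a$ with $a>N$. There is $g\in\g'$ which acts on $V_n\oplus V'$ as $0\oplus\phi$ and annihilates the image of $\phi$. The operator $(\ad g)^2$ sends $w\wedge w'$ to $2\phi(w)\wedge\phi(w')$ for $w,w'\in V'$, and annihilates $V_n\wedge(V_n\oplus V')$. Also $(\ad g)^3\g_N=0$. So $(\ad g)^{2d}\zeta$ is a nonzero multiple of $\sigma(\zeta)(0\oplus\Xi)$, where $\Xi$ is the skew-symmetric matrix with the commuting entries $v_a\wedge v_b$.

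In both types, consider the polynomials $\varphi$ in the entries of $\Xi$ such that $\varphi z\in I$. They form an ideal which contains $\sigma(\zeta)(0\oplus\Xi)$. Since $z$ commutes with $\g'$, this ideal is stable under row and column operations on $\Xi$ (simultaneous ones in type D). Its zero set therefore consists of all matrices of rank at most $k$ in type A, or at most $2k$ in type D, for some $k$. The ideal contains no power of $\Delta_x$, so $k\ge x$ by the Nullstellensatz. The claim follows.
\end{proof}

Apply the lemma with $n=0$, $z=1$ and $x=N=n_0$. Since $I_{n_0}$ contains a nonzero central element, we get $1\in\mathcal T_{n_0}$. Thus $\mathcal T_{n_0}=\Ue$, while $\mathcal T_0=I$.

\begin{lemma}\label{Lfree} Let $J$ be an ideal of $\Ue_N$ containing a power of $\Delta_{x+1}$, and let $\Theta\subset[N]$ have at least $2x+2$ elements. Then no $J$-weight on $\Theta$ has $x+1$ independent indeterminates as entries and all other entries in $\F$.\end{lemma}
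\begin{proof} Suppose that such a weight exists, with indeterminates in the positions $T$. Then the symbols of all central elements of $J(\Theta)$ vanish at $\vartheta:=\sum_{i\in T}\eps_i$. By complete reducibility, these symbols span the space of invariants in $\operatorname{gr}J(\Theta)$. The coadjoint orbit of $\vartheta$ is closed, and disjoint closed invariant sets are separated by invariants. So this orbit lies in the zero set of $\operatorname{gr}J(\Theta)$. In particular, $\Delta_{x+1}$ vanishes on it for every choice of indices in $\Theta$.

Choose different indices $j(i)\in\Theta\setminus T$ for $i\in T$. Put $\alpha_i:=\eps_i-\eps_{j(i)}$ in type A and $\alpha_i:=\eps_i+\eps_{j(i)}$ in type D. The corresponding subgroups $\mathrm{SL}(2)$ commute, and $\vartheta(\alpha_i^\vee)\ne0$. Hence some conjugate of $\vartheta$ is nonzero on each $e_{\alpha_i}$ and vanishes on all root vectors other than the $e_{\pm\alpha_i}$. For the matching choice of indices, $\Delta_{x+1}$ is nonzero at this conjugate, a contradiction.
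\end{proof}

\subsection{Proof of Proposition~\ref{PB}}\label{SSB}
Let $W$ be the Weyl group of $\g_N$, and let $\rho$ be the half-sum of its positive roots. A weight $\lambda\in\mathfrak h_N^*$ is {\it regular dominant} if $(\lambda+\rho)(\alpha^\vee)\notin\Z_{\le0}$ for all positive roots $\alpha$. Let $M(\lambda)$ be the Verma module, and let $\mathfrak m_\lambda\subset\Ze_N$ be its central annihilator. A {\it Harish-Chandra bimodule} is a finitely generated $\Ue_N$-bimodule on which the adjoint action is locally finite.

We use the following theorem of J.~Bernstein and S.~Gelfand~\cite[Theorem~5.9]{BG}. If $\lambda$ is regular dominant, then $X\mapsto X\otimes_{\Ue_N}M(\lambda)$ is a fully faithful functor from the Harish-Chandra bimodules $X$ with $X\mathfrak m_\lambda=0$ to category $\mathcal O$. In particular, for such $X$,
\begin{equation}\label{EBG}X^{\g_N}\cong\Hom_{\g_N}\bigl(M(\lambda),X\otimes_{\Ue_N}M(\lambda)\bigr),\end{equation}
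where $X^{\g_N}$ denotes the invariants of the adjoint action.

\begin{lemma}\label{LBG} If $\lambda$ is regular dominant and $J$ is an ideal of $\Ue_N$, then $\gamma(J)O_\lambda=\gamma(J\cap\Ze_N)O_\lambda$.\end{lemma}
\begin{proof} By Krull's intersection theorem, it suffices to prove the equality in each quotient $R$ of $O_\lambda$ by a power of its maximal ideal. Let $M_R$ be the Verma module over $R$ with the tautological highest weight, and let $v$ be its generator. Choose a finite-dimensional $\ad$-stable subspace $\mathcal E$ that generates $J$. Multiplication is then a surjection of $\g_N$-modules $\mathcal E\otimes M_R\to JM_R$.

For a subquotient $M$ of $\mathcal E\otimes M_R$, let $\Phi(M)$ be the generalized $\lambda$-weight space of the direct summand of $M$ with generalized central character $\mathfrak m_\lambda$. The functor $\Phi$ is exact and $R$-linear. Since $\lambda$ is dominant, $\mathfrak n^+$ annihilates $\Phi(M)$. We obtain a surjection
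$$\Phi(\mathcal E\otimes M_R)\to\Phi(JM_R)=\gamma(J)Rv.$$

An invariant $\sum a_i\otimes u_i\in(\mathcal E\otimes\Ue_N)^{\g_N}$ gives a vector $\sum a_i\otimes u_iv\in\Phi(\mathcal E\otimes M_R)$. The image of this vector is $\gamma(\sum a_iu_i)v$, and $\sum a_iu_i\in J\cap\Ze_N$. So it suffices to show that such vectors generate $\Phi(\mathcal E\otimes M_R)$ over $R$. By exactness, the reduction of this module modulo the maximal ideal of $R$ is
$$\Phi(\mathcal E\otimes M(\lambda))=\Hom_{\g_N}(M(\lambda),\mathcal E\otimes M(\lambda)).$$
By~\eqref{EBG}, this space equals $(\mathcal E\otimes\Ue_N/\mathfrak m_\lambda\Ue_N)^{\g_N}$, which is a quotient of $(\mathcal E\otimes\Ue_N)^{\g_N}$. Nakayama's lemma completes the proof.
\end{proof}

Now let $z\in\Ue_n$ with $z\notin I$. As $\mathcal T_0=I$ and $\mathcal T_{n_0}=\Ue$, we can choose $x$ with $z\notin\mathcal T_x$ and $z\in\mathcal T_{x+1}$. For large $N$, put
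$$J':=I_N+\Ue_Nz\Ue_N,\qquad X:=J'/I_N,$$
and let $J\subset\Ue_N$ be the left annihilator of the bimodule $X$. The ideal $J'$ lies in $\mathcal T_{x+1}$ and is finitely generated as a right ideal. Hence $J$ contains a power of $\Delta_{x+1}$. It also contains $I_N$.

Put $\mathfrak z:=\{\zeta\in\Ze_N:\zeta z\in I\}$. By Lemma~\ref{Lcen}, the associated graded algebra of $\Ze_N/\mathfrak z$ has Krull dimension at least $x$, and hence so does $\Ze_N/\mathfrak z$. Therefore the $W$-stable variety
$$\{\nu\in\mathfrak h_N^*:\mathfrak z\subset\mathfrak m_{\nu-\rho}\}$$
has an irreducible component $\Sigma$ with $\dim\Sigma\ge x$. Since $\F$ is uncountable, we can choose $\nu\in\Sigma$ such that every coroot that takes an integer value at $\nu$ is constant on $\Sigma$. Put $\mathfrak m:=\mathfrak m_{\nu-\rho}$ and $\overline X:=X/\mathfrak mX$.

The isotypic components of $X$ under the adjoint action are finitely generated $\Ze_N$-modules by Kostant's theorem~\cite[Chapter~8]{Di}. The image of $z$ lies in a finite sum of them, and its annihilator $\mathfrak z$ is contained in $\mathfrak m$. By Nakayama's lemma, $\overline X\ne0$.

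\begin{lemma}\label{Ldom} Let $N$ be large, and let $\mu$ be a $J$-weight on $[N]$ over $\F$ with $\mathfrak m_\mu=\mathfrak m$. Then $\mu$ is regular dominant. Moreover, there is a $J$-weight $\mu'$ with $\mathfrak m_{\mu'}=\mathfrak m$ which is dominant integral on $\{x+1,\dots,N\}$.\end{lemma}
\begin{proof} As $\mu$ is an $I$-weight, Lemma~\ref{Lval} shows that some value $b$ occurs in $\mu$ at least $N/\ell$ times. Call an entry {\it principal} if it lies in $b+\Z$, and let $x'$ be the number of nonprincipal entries. Using Lemma~\ref{Lsl2}b), move all nonprincipal entries to the left of the principal ones. We get a $J$-weight $\mu'$ with $\mu'+\rho=w\nu$ for some $w\in W$.

We now free at most $x+1$ simple roots $\alpha$, each of which takes a value outside $\Z_{\ge0}$ on the current weight. Thus Lemma~\ref{Lsl2}a) applies with $r=1$. After each step we move the new indeterminate to the far left, which changes the other entries only by integers. A step uses up at most two principal entries, so for large $N$ enough of them remain. By Lemma~\ref{Lfree}, it is impossible to make $x+1$ such steps.

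In type D, if $2b\notin\Z$, we could repeatedly free $\eps_i+\eps_j$ for the last two indices $i,j$. Hence $2b\in\Z$ in type D, and in both types the principal part of $\mu'$ is an integral weight. Put $\delta:=0$ if this part is dominant, and $\delta:=1$ otherwise. If $\delta=1$, we can free a simple root on which the principal part is negative. After that, as long as a nonprincipal entry remains, we can free $\eps_i-\eps_j$, where $i$ carries the last nonprincipal entry and $j$ the first principal one. Each such step uses up one nonprincipal entry. We conclude that
$$x'+\delta\le x.$$

The coroots supported on the last $N-x'$ indices take integer values at $w\nu$. By the choice of $\nu$, they are constant on $w\Sigma$. These conditions define an affine subspace of dimension $x'$. Since $\dim\Sigma\ge x$, we get $x'=x$ and $\delta=0$, and $w\Sigma$ is the whole affine subspace. All other coroots are nonconstant on it, so they take nonintegral values at $\mu'+\rho$. Thus $\mu'$ is regular dominant, and it is dominant integral on $\{x+1,\dots,N\}$.

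Finally, $\mu+\rho$ is obtained from $\mu'+\rho$ by successive reflections in simple roots whose coroots take nonintegral values. Such reflections preserve regular dominance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PB}]
The ideal $J+\mathfrak m\Ue_N$ annihilates $\overline X\ne0$, so it is proper. By Duflo's Theorem~\cite{Du}, it annihilates a simple highest weight module. Lemma~\ref{Ldom} now gives a regular dominant $J$-weight $\lambda$ with $\mathfrak m_\lambda=\mathfrak m$ which is dominant integral on $\{x+1,\dots,N\}$. In particular, $\lambda$ is an $I$-weight.

The left and right actions of $\Ze_N$ on $X$ agree. So the Bernstein--Gelfand theorem applies to $\overline X$, and $M:=\overline X\otimes_{\Ue_N}M(\lambda)$ is nonzero. Let $\mu$ be the weight of a highest weight vector of $M$. Then $\mu$ is a $J$-weight, $\mathfrak m_\mu=\mathfrak m$, and $\mu-\lambda$ lies in the root lattice. Thus $\mu+\rho$ and $\lambda+\rho$ are conjugate under the integral Weyl group of $\lambda$. Both $\mu$ and $\lambda$ are regular dominant by Lemma~\ref{Ldom}, so $\mu=\lambda$, see~\cite[3.4--3.5]{Hu}. By~\eqref{EBG} we get $\overline X^{\g_N}\ne0$.

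By complete reducibility,
$$\overline X^{\g_N}=X^{\g_N}/\mathfrak mX^{\g_N},\qquad X^{\g_N}=(J'\cap\Ze_N)/(I_N\cap\Ze_N).$$
Hence the ideals $J'\cap\Ze_N$ and $I_N\cap\Ze_N$ have different localizations at $\mathfrak m$. The ring $O_\lambda$ is faithfully flat over the localization of $\Ze_N$ at $\mathfrak m$, because $\A([N])$ is free over $\gamma(\Ze_N)$. Together with Lemma~\ref{LBG}, this gives
$$\gamma(J')O_\lambda=\gamma(J'\cap\Ze_N)O_\lambda\ne\gamma(I_N\cap\Ze_N)O_\lambda=\gamma(I_N)O_\lambda,$$
as required.
\end{proof}

\section{Appendix: Ideals of $\Ue(\mathfrak{sp}(\infty))$}
Let $\F=\mathbb C$. Penkov and Petukhov~\cite{PP2} showed that the lattices of ideals of $\Ue(\mathfrak o(\infty))$ and $\Ue(\mathfrak{sp}(\infty))$ are isomorphic. Their isomorphism comes from V.~Serganova's equivalence between the monoidal abelian categories of tensor modules of the two Lie algebras~\cite{Se}, see also~\cite{SS}. This equivalence sends the natural module $V$ with its invariant form to the natural module with its invariant form, the flip of $V\otimes V$ to minus the flip, and $V_Y$ to $V_{Y^t}$.

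Let $\mathrm{SW}$ be the direct limit of the even Shale--Weil modules. By Fadeev's theorem~\cite{Fa}, the nonzero primitive ideals of $\Ue(\mathfrak{sp}(\infty))$ are exactly the annihilators of the modules
\begin{equation}\label{Esp}V_Y\otimes\Sa^\cdot(V)^{\otimes x}\otimes\Lambda^\cdot(V)^{\otimes y}\otimes\mathrm{SW}^{\otimes\epsilon},\qquad x,y\in\Z_{\ge0},\quad\epsilon\in\{0,1\}.\end{equation}

\begin{theorem}\label{Tsp} Every nonzero proper ideal of $\Ue(\mathfrak{sp}(\infty))$ is an irredundant intersection of finitely many annihilators of modules~\eqref{Esp}, in exactly one way. Every prime ideal is primitive, and $IJ=I\cap J$ for all ideals $I,J$. The lattice of ideals is countable and satisfies the ascending chain condition.\end{theorem}
\begin{proof} Extend the equivalence to direct limits of tensor modules. It exchanges $\Sa^\cdot(V)$ and $\Lambda^\cdot(V)$, and it sends the Clifford algebra of $V$ to the Weyl algebra of $V$. It sends $\mathfrak o(\infty)=\Lambda^2V$ to $\mathfrak{sp}(\infty)=\Sa^2V$, and, after rescaling, it matches their actions on $V$, since these are given by the invariant forms. Moving $V^{\otimes2}$ past a tensor power of $V$ is an even permutation. Hence the equivalence also matches the brackets, the actions on all tensor modules, and the enveloping algebras with their products and coproducts.

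An ideal is a submodule for the adjoint action, so we obtain a bijection on ideals which preserves inclusions and products. It sends the annihilator of a direct sum $M$ of tensor modules to the annihilator of the image of $M$. The even part of the Clifford algebra $\mathrm{Cl}(V)$ is simple, so it acts faithfully on $\mathrm{Spin}$. Therefore $\Ann(M\otimes\mathrm{Spin})$ is the kernel of the composition
$$\Ue\to\Ue\otimes\Ue\to(\Ue/\Ann M)\otimes\mathrm{Cl}(V).$$
The same description holds for $\mathrm{SW}$ and the Weyl algebra. Consequently, the standard ideals of $\Ue(\mathfrak o(\infty))$ correspond to the annihilators of the modules~\eqref{Esp}, with $x$ and $y$ interchanged and $Y$ transposed. The zero ideal is primitive: it is the annihilator of a direct limit of simple finite-dimensional modules chosen so that every simple finite-dimensional $\mathfrak{sp}(2n)$-module occurs in it for every $n$. The theorem now follows from Theorem~\ref{T1} and Corollary~\ref{C1}.
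\end{proof}

\end{document}
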